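\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}

\theoremstyle{plain}
\newtheorem*{question*}{Question}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Qbar}{\overline{\mathbb{Q}}}
\newcommand{\HH}{\mathfrak{H}}
\newcommand{\UA}{\mathfrak{A}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cX}{\mathcal{X}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\GSp}{GSp}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\mult}{mult}

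\begin{document}

\title{Singularities of rigid curves on abelian varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, on a fixed abelian variety over \(\Qbar\), the geometric genus of a rigid curve bounds its multiplicities and its number of torsion points, independently of its degree. For threefolds, we show that the curves with two branches through a point are not Zariski dense in moduli. We deduce that every complex abelian threefold contains smooth curves of every genus \(g \geq 3\).
\end{abstract}

\maketitle

\section{Introduction}

An abelian variety contains curves of fixed geometric genus and arbitrarily large degree. Bounds for their singularities that come from B\'ezout's theorem therefore leave the following question unanswered.

\begin{question*}
On a given abelian variety, are the multiplicities of a curve bounded in terms of its geometric genus?
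\end{question*}

Work on this problem by Noguchi--Winkelmann, Yamanoi and Corvaja--Zannier--Zucconi is reviewed in \cite[Section 1]{DZ}. The best general estimate that we know is due to Dolce and Zucconi \cite[Theorem A]{DZ}: on any polarized abelian variety, a curve of geometric genus \(g\) and degree \(D\) has multiplicities at most \(k(g)(1+\log D)^{\alpha(g)}\). They observe that \(D\) can be removed if the curve generates an abelian variety of dimension exactly \(g\), by K\"uhne's uniform Manin--Mumford theorem \cite{Ku}.

Call a curve {\em rigid} if its only deformations of the same geometric genus are its translates. We answer the question for rigid curves.

\begin{thm}\label{thm_mult}
Let \(A\) be an abelian variety over \(\Qbar\) and let \(g \geq 2\). The multiplicities and the local \(\delta\)-invariants of the rigid integral curves of geometric genus \(g\) on \(A_\CC\) are bounded in terms of \(A\) and \(g\).
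\end{thm}

This follows from a statement of Manin--Mumford type.

\begin{thm}\label{thm_packet}
With \(A\) and \(g\) as above, there is a constant \(c(A,g)\) such that, if \(f : X \to A_\CC\) is the normalization of a rigid integral curve of geometric genus \(g\), then
\[
\# f^{-1}(a + A_{\mathrm{tors}}) \leq c(A,g) \qquad \text{for all } a \in A(\CC).
\]
\end{thm}

On threefolds, rigid curves are plentiful: they are dense in the moduli space \(M_g\) for every \(g \geq 3\). Here we can say more. We say that a map from a curve {\em generates} \(A\) if its image lies in no translate of a proper abelian subvariety.

\begin{thm}\label{thm_three}
Let \(A\) be a complex abelian threefold and let \(g \geq 3\).
\begin{enumerate}
\item If \(A\) is defined over \(\Qbar\), there is a dense Zariski open subset of \(M_g\) such that, for \(X\) in this subset, every generating map \(X \to A\) is injective.
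\item In all cases, \(A\) contains a smooth curve of genus \(g\) which generates it.
\end{enumerate}
\end{thm}

We do not answer the question for curves that move. In particular, curves of genus at least \(3\) on abelian surfaces are not covered.

As in the enumeration of genus \(g\) curves on \(g\)-dimensional abelian varieties \cite{LS, HR}, we replace a curve by a homomorphism from its Jacobian, and this by a map of lattices. A pair of points with the same image then becomes an unlikely intersection, which we study by the method of Pila and Zannier \cite{PZ} in the form developed in \cite{HP, DR}. The main difficulty is that the kernel of the homomorphism varies, so that the Jacobians do not lie in one isogeny class as they do in \cite{Orr}. Rigidity supplies the missing height bound (Proposition \ref{prop_height}). This bound is of the kind studied by Habegger \cite{Ha}. We obtain it by combining a slope inequality in the style of Bost \cite{Bo} with Griffiths' curvature formula for the Hodge bundle. Related recent work on Hodge loci in families of abelian varieties includes \cite{BBDU, OAI}.

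\section{Definitions}

\subsection{Notation}

Throughout, \(X\) is a smooth projective connected curve of genus \(g \geq 2\), and \(J = J(X)\) is its principally polarized Jacobian. A map \(f : X \to A\) induces a homomorphism \(\varphi : J \to A\), which is surjective exactly when \(f\) generates \(A\). Given a polarization \(L\) on \(A\), we put \(\deg \varphi = \deg f^*L\). This is the squared Hilbert--Schmidt norm of \(d\varphi\) for the Hermitian forms of the two polarizations.

If \(X\) is defined over \(\Qbar\), we write \(h(X)\) for the maximum of \(1\) and the stable Faltings height of \(J\). Heights and arithmetic degrees are normalized by the degree of the field. Implied constants depend only on \(g\), \(A\) and other data that have been fixed. The same holds for the exponent \(\kappa\), which may increase from line to line.

Let \(\cM\) and \(\mathcal{A}_g\) be the moduli spaces of curves and of principally polarized abelian varieties with level \(3\) structure. Their universal families are \(\cX\) and \(\UA_g\). The Torelli map is finite onto its image \(\cT \subset \mathcal{A}_g\), which is open in its closure \(\overline{\cT}\). Its monodromy is Zariski dense in \(\Sp_{2g}\).

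\subsection{Rigid Maps}

Write \(J = \CC^g/(1,\tau)\ZZ^{2g}\), with \(\tau\) in the Siegel space \(\HH_g\), and \(A = \CC^n/\Pi\ZZ^{2n}\). For a \(2n \times 2g\) matrix \(\Phi\) and a vector \(\lambda\) of length \(2n\), split \(\Pi\Phi = (R_1, R_2)\) into two \(n \times g\) blocks and define
\begin{align*}
\HH_\Phi &= \{\tau' \in \HH_g \mid R_2 = R_1\tau'\},\\
Z_{\Phi,\lambda} &= \{(z,\tau') \in \CC^g \times \HH_\Phi \mid R_1 z = \Pi\lambda\}.
\end{align*}
These equations are polynomial in \((\Phi,\lambda,z,\tau')\). An integer matrix \(\Phi\) defines a homomorphism to \(A\) exactly over \(\HH_\Phi\). The sets \(Z_{\Phi,\lambda}\) with \(\lambda\) integral then describe its kernel.

Suppose that \(\Phi\) is the matrix of a surjection \(\varphi : J \to A\), and write \(\HH_\varphi = \HH_\Phi\). This is the locus where the classes in \(\varphi^*H^0(A,\Omega^1)\) remain of type \((1,0)\). It is the orbit of \(\tau\) under \(\Sp(\ker \Phi_\RR)\), so it is a copy of \(\HH_{g-n}\), and
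\begin{equation}\label{eq_codim}
\operatorname{codim} \HH_\varphi = ng - \tbinom{n}{2}.
\end{equation}

\begin{defn}
The surjection \(\varphi\) is {\em rigid} if \(\tau\) is an isolated point of the intersection of \(\HH_\varphi\) with the preimage of \(\cT\).
\end{defn}

Equivalently, \((X,\varphi)\) is an isolated point of the relative Hom scheme over \(\cM\). A curve is rigid in the sense of the introduction exactly when its Jacobian maps rigidly onto the abelian subvariety that it generates.

\begin{rmk}\label{rmk_rigid}
Rigidity is preserved by field automorphisms and by isogenies of the target. If \(A\) is defined over \(\Qbar\), then so is every rigid pair \((X,\varphi)\). If a nonzero multiple of a rigid \(\varphi\) factors through a surjection \(\psi : J \to A'\), then \(\HH_\psi \subset \HH_\varphi\), and so \(\psi\) is rigid.
\end{rmk}

\subsection{Weakly Special Subvarieties}

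We follow \cite{Gao}. Let \(u : \CC^g \times \HH_g \to \UA_g\) be the uniformization and let \(V = \QQ^{2g}\). A {\em special} subvariety of \(\UA_g\) is the image of the domain of a connected mixed Shimura subdatum, with group \(Q \subset V \rtimes \GSp_{2g}\). Up to a finite cover of its base, it is a torsion translate of an abelian subscheme with rational homology \(Q \cap V\).

A {\em weakly special} subvariety is the image of an orbit \(\cW = N(\RR)^+x\). Here \(x = (z,\tau)\) lies in such a domain, and \(N\) is a connected normal subgroup of \(Q\) whose image \(N_0\) in \(\GSp_{2g}\) is semisimple. The manifold \(\cW\) is open in the algebraic orbit \(N(\CC)x\). It projects onto the manifold \(\cW_0 = N_0(\RR)^+\tau\). Its fibre over \(\tau\) is \(z + \Lie B\), where \(B\) is the abelian subvariety with
\[
H_1(B,\QQ) = N \cap V.
\]

\begin{defn}
The {\em defect} \(\partial(Y')\) of an irreducible subvariety \(Y' \subset \UA_g\) is its codimension in the smallest weakly special subvariety containing it. We call \(Y' \subset Y\) {\em weakly optimal} if every strictly larger irreducible subvariety of \(Y\) has strictly larger defect.
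\end{defn}

Every \(Y' \subset Y\) lies in a weakly optimal subvariety of defect at most \(\partial(Y')\).

\begin{thm}[Gao \cite{Gao}]\label{thm_gao}
Let \(Y \subset \UA_g\) be an irreducible subvariety.
\begin{enumerate}
\item Let \(I\) be an algebraic subvariety of the affine space containing \(\CC^g \times \HH_g\). If an irreducible analytic component \(Z\) of \(I \cap u^{-1}(Y)\) has Zariski dense image in \(Y\), then \(\partial(Y) \leq \dim I - \dim Z\).
\item There is a finite list of subdata and normal subgroups \((Q,N)\) such that the weakly special closure of every weakly optimal subvariety of \(Y\) arises from a member of the list.
\end{enumerate}
\end{thm}

We say that these pairs, and their conjugates under the deck group of \(u\), are {\em attached to \(Y\)}.

We also need a counting theorem. The word ``definable'' refers to \(\RR_{\mathrm{an,exp}}\). By \cite{PS}, the map \(u\) is definable on a standard fundamental set \(\mathcal{F}\).

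\begin{thm}[{\cite[Corollary 7.2]{HP}, \cite[Theorem 9.1]{DR}}]\label{thm_count}
Let \(S \subset \RR^a \times \RR^b\) be definable and let \(\varepsilon > 0\). There is a constant \(c\) with the following property. Suppose that the points of \(S_0 \subset S\) have rational first coordinate of height at most \(H\), and that they have more than \(cH^\varepsilon\) distinct second coordinates. Then there is a continuous path \([0,1] \to S\), analytic on \((0,1)\) and starting in \(S_0\), whose first coordinate is semialgebraic and whose second coordinate is not constant.
\end{thm}

\subsection{Arithmetic Estimates}\label{sec_arith}

Fix a principally polarized abelian variety \(A_1\) over \(\Qbar\), with N\'eron--Tate height \(\hat h\). Let \(K\) be a number field of degree \(d\) over which \(J\) and \(A_1\) are defined. All homomorphisms between them are defined over an extension of bounded degree. We use the following known facts.

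\begin{enumerate}
\item[(E1)] The group \(\Hom(J, A_1)\) is generated by boundedly many elements of degree \(\ll (d\,h(X))^\kappa\). This follows from Minkowski's theorem and the bound of \cite{MW} for the discriminant of \(\operatorname{End}(J \times A_1)\); see \cite[Theorem 2.2]{BBDU}.
\item[(E2)] The relations among boundedly many points of \(A_1(K)\) of height at most \(H\), where \(H \geq 1\), are generated by integer vectors of norm \(\ll (dH)^\kappa\) \cite{Ma84, Ma88}.
\item[(E3)] A Siegel reduced period matrix \(\tau\) of any conjugate of \(J\) satisfies \(\|\operatorname{Im}\tau\| \ll d\,h(X)\) \cite{Ma87}.
\end{enumerate}

\section{Proof of main theorem}

The argument has two parts. We first constrain the subvarieties of \(\UA_g\) that contain many points of moderate height killed by rigid homomorphisms. We then show that a large set \(f^{-1}(a + A_{\mathrm{tors}})\) produces such points.

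\subsection{Points Killed by Rigid Homomorphisms}

After an isogeny, we may assume that \(A\) is a product of powers of simple principally polarized abelian varieties \(A_1, \ldots, A_r\) over \(\Qbar\). Fix \(c_0 \geq 0\). Let \(\Sigma\) be the set of algebraic points \(y = (J(X),P)\) of \(\UA_g\) such that
\begin{enumerate}
\item[(i)] \(\varphi(P) = 0\) for some rigid surjection \(\varphi : J \to A\), and
\item[(ii)] \(\hat h(\chi(P)) \leq c_0\, h(X) \deg\chi\) for all \(i\) and all \(\chi \in \Hom(J,A_i)\).
\end{enumerate}

\begin{prop}\label{prop_key}
Let \(Y \subset \UA_g\) be an irreducible subvariety in which \(\Sigma \cap Y\) is Zariski dense. Assume that \(Y\) is not contained in a proper algebraic subgroup of a fibre. Then, for a Zariski dense set of points \(y = (J(X),P) \in Y\), there are
\begin{itemize}
\item a rigid surjection \(\psi : J \to A'\) with \(\dim A' \geq \dim A\),
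\item a pair \((Q,N)\) attached to \(Y\), whose special subvariety contains \(Y\) and whose domain contains a lift \(x = (z,\tau)\) of \(y\), and
\item integers \(m_0, m_1 \geq 0\), not both zero,
\end{itemize}
such that the following holds. Let \(\cW_0\) and \(B \subset J\) be determined by \(N\) and \(x\), and let \(e\) be the codimension at \(\tau\) of \(\HH_\psi \cap \cW_0\) in \(\cW_0\). Then
\begin{gather}
e + \dim\psi(B) \leq m_0 + m_1, \label{eq_main}\\
m_0 \leq \min\{e,\, 3g-3\}, \qquad m_1 \leq \dim_P\big(Y \cap (P+B)\big). \label{eq_m}
\end{gather}
\end{prop}

This rests on two arithmetic statements.

\begin{prop}\label{prop_galois}
Let \(y = (J(X),P) \in \Sigma\) have degree \(d\) over \(\QQ\). There is a product \(A'\) of powers of the \(A_i\), with \(\dim A' \geq \dim A\), and a rigid surjection \(\psi : J \to A'\) such that
\[
\psi(P) = 0, \qquad \deg\psi \ll d^\kappa, \qquad h(X) \ll \log 2d.
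\]
\end{prop}

\begin{prop}\label{prop_height}
Every rigid surjection \(\varphi : J(X) \to A\) satisfies
\[
h(X) \ll \log(2\deg\varphi).
\]
\end{prop}

Before the proofs, we record the form in which Proposition \ref{prop_key} will mostly be used.

\begin{cor}\label{cor_key}
If \(V \subset Q\) in Proposition \ref{prop_key}, then
\[
\dim_P\big(Y \cap (P+B)\big) \geq \max\{1,\, \dim\psi(B)\}.
\]
\end{cor}

\begin{proof}
By \eqref{eq_main} and \eqref{eq_m} we have \(m_1 \geq \dim\psi(B)\), so it suffices to exclude \(m_1 = 0\). In that case \(\psi(B) = 0\). Since \(N\) is normalized by \(V\), the group \(N_0\) acts trivially on \(V/(N \cap V)\). It therefore fixes the matrix of \(\psi\), and \(\cW_0 \subset \HH_\psi\). Hence \(e = 0\) and \(m_0 = 0\), a contradiction.
\end{proof}

We begin with the last of the three propositions and work backwards.

\begin{proof}[Proof of Proposition \ref{prop_height}]
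Let \(n = \dim A\). Choose an integral projective scheme \(T\), flat over \(\ZZ\), with a finite surjective map to the stack of stable curves. Let \(E\) be its Hodge bundle, let \(G \to T\) be the Grassmann bundle of rank \(n\) quotients of \(E\), and let \(\cL\) be the determinant of the universal quotient. Over the locus \(G^\circ\) of smooth curves, \(\cL\) inherits a metric from the Hodge metric on \(E\).

Lift \(X\) to a point of \(T\). The dual homomorphism \(\hat\varphi : \hat A \to J\) has finite kernel. Pulling back forms thus gives a quotient
\[
H^0(J,\Omega^1) \to H^0(\hat A,\Omega^1),
\]
that is, a point \(w \in G^\circ(\Qbar)\). Let \(h_\cL\) be a Weil height for \(\cL\), and let \(h_G \geq 1\) be an ample Weil height. We have \(h(X) \ll h_G(w)\), so it is enough to bound \(h_G(w)\).

\smallskip
{\em Step 1: an upper bound for \(h_\cL(w)\).} Over a field of semistable reduction, \(\hat\varphi\) extends to the N\'eron models. It induces an injection of \(w^*\cL\) into the determinant of the Hodge bundle of \(\hat A\). At every archimedean place, this injection has norm \(\ll (\deg\varphi)^{n/2}\). As \(\hat A\) is fixed, the arithmetic degree of \(w^*\cL\) is at most \(O(\log(2\deg\varphi))\).

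The Hodge metric has logarithmic singularities along the boundary \cite{Mu}, and so does the quotient metric. By Faltings' comparison for such metrics \cite{Fa83},
\begin{equation}\label{eq_upper}
h_\cL(w) \leq O\big(\log(2\deg\varphi) + \log 2h_G(w)\big).
\end{equation}

\smallskip
{\em Step 2: if an irreducible subvariety \(Z \subset G^\circ\) of positive dimension contains \(w\), then \(\cL\) is big on its closure.} At a point of \(G^\circ(\CC)\) over \(t\), let \(F \subset E_t\) be the orthogonal complement of the kernel of the quotient. This identifies \(G^\circ(\CC)\) homeomorphically with the Grassmann bundle \(G'\) of \(n\)-dimensional subspaces of \(E\). At \(w\) we have \(F = \varphi^*H^0(A,\Omega^1)\), because \(\hat\varphi(\hat A)\) is orthogonal to \(\ker\varphi\).

Let \(\theta\) be the Higgs field and let \(\beta\) be the second fundamental form of the kernel in \(E\). Up to a positive constant, the curvature of \(\cL\) on a tangent vector \(v\) is
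\[
\|\theta_v|_F\|^2 + \|\beta_v\|^2.
\]
Suppose that this form is degenerate at every smooth point of \(Z\). On a dense open subset of \(Z(\CC)\) it has constant rank. As it is closed and of type \((1,1)\), its kernel integrates there to complex leaves of positive dimension. Along a leaf we have \(\beta = 0\), so \(F\) is preserved by the Chern connection of \(E\). We also have \(\theta|_F = 0\), so \(F\) is preserved by the Gauss--Manin connection.

Trivialize cohomology near \(X\), and consider the holomorphic map
\[
(t,F) \longmapsto F \subset H^1(X,\CC)
\]
from a neighbourhood of \(w\) in \(G'\) to a fixed Grassmannian. It is constant on the leaves. By semicontinuity of fibre dimension, its fibre through \(w\) has positive dimension. This fibre injects into \(T\), and along it \(\varphi^*H^0(A,\Omega^1)\) remains of type \((1,0)\). This contradicts rigidity.

The curvature is thus semipositive on \(Z\), and positive somewhere. The local weights of the metric are plurisubharmonic and grow at most like \(\log\log\) at the boundary. They therefore extend plurisubharmonically to a resolution of the closure of \(Z\). A line bundle is big if it carries a positive current whose absolutely continuous part has positive volume \cite{Bou}. This proves the claim.

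\smallskip
{\em Step 3.} On a dense open subset of each \(Z\) as in Step 2, bigness gives \(h_G \ll \max\{1,h_\cL\}\). By Noetherian induction, discarding at each stage the components that contain no point \(w\), one such inequality holds for all rigid \(\varphi\). Together with \eqref{eq_upper}, it gives \(h_G(w) \ll \log(2\deg\varphi)\).
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_galois}]
Let \(\Lambda_i\) be the group of those \(\chi \in \Hom(J,A_i)\) that kill \(P\). Take the generators of \(\Hom(J,A_i)\) given by (E1). By (ii), their values at \(P\) have height \(\ll (d\,h(X))^\kappa\). By (E2), \(\Lambda_i\) is then generated by elements of degree \(\ll (d\,h(X))^\kappa\).

Among these generators, for all \(i\), choose a maximal collection for which the product map \(\psi : J \to A'\) is surjective. Since the \(A_i\) are simple, every other generator kills the identity component of \(\ker\psi\). The coordinates of \(\varphi\) lie in the \(\Lambda_i\), so a multiple of \(\varphi\) factors through \(\psi\). Hence \(\dim A' \geq \dim A\), and \(\psi\) is rigid by Remark \ref{rmk_rigid}.

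There are finitely many possible \(A'\), as \(\dim A' \leq g\). Applying Proposition \ref{prop_height} to each of them, we obtain
\[
\deg\psi \ll (d\,h(X))^\kappa, \qquad h(X) \ll \log(2\deg\psi).
\]
These two inequalities imply the claim.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_key}]
Passing to a dense subset of \(\Sigma \cap Y\), we may assume that the target \(A'\) of Proposition \ref{prop_galois} is fixed. Let \(Y_0\) be any proper closed subset of \(Y\) over \(\Qbar\). Enlarge it to contain the intersection of \(Y\) with each attached special subvariety that does not contain \(Y\). We will find a point \(y \notin Y_0\) as in the statement. Choose a number field \(k\) over which \(Y\), \(Y_0\) and the polarized \(A'\) are defined.

The degrees \(d\) of our points outside \(Y_0\) are unbounded. Otherwise, Proposition \ref{prop_galois} and the Northcott property would leave only finitely many pairs \((J,\psi)\), and \(Y\) would lie in one of the groups \(\ker\psi\).

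Take a point of large degree \(d\), and lift its \(\gg d\) conjugates over \(k\) to \(\mathcal{F}\). Each lift lies in some \(Z_{\Phi,\lambda}\), where \(\Phi\) is the matrix of a conjugate of \(\psi\) and \(\lambda\) is integral. The standard periods have squared length \(\ll d\,h(X)\) by (E3). Hence the entries of \(\Phi\) and \(\lambda\) are \(\ll d^\kappa\). Apply Theorem \ref{thm_count}, with \(\varepsilon < 1/\kappa\), to the definable set
\[
\big\{(\Phi,\lambda;x) \mid \Phi, \lambda \text{ real},\ x \in \mathcal{F} \cap u^{-1}(Y) \cap Z_{\Phi,\lambda}\big\}.
\]
We obtain a path \((\Phi_t,\lambda_t;x_t)\) with \((\Phi_t,\lambda_t)\) semialgebraic and \(x_t\) not constant. It starts at one of the conjugates. From now on we denote this conjugate by \(y = (J,P)\), its homomorphism by \(\psi\), and its lift by \(x = x_0 = (z,\tau)\).

Let \(Y'\) be the Zariski closure of the arc \(u(x_t)\). It is irreducible and has positive dimension. Choose a weakly optimal \(Y'' \supset Y'\) with \(\partial(Y'') \leq \partial(Y')\), and an analytic component \(\widetilde Y\) of \(u^{-1}(Y'')\) containing the arc \(x_t\). By Theorem \ref{thm_gao}(2), \(\widetilde Y\) has codimension \(\partial(Y'')\) in an orbit \(\cW = N(\RR)^+x\), for a pair \((Q,N)\) attached to \(Y\). As \(y \notin Y_0\), the special subvariety of this pair contains \(Y\).

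The complex Zariski closure of the whole path is irreducible, and its projection to the coordinates \((\Phi,\lambda)\) has dimension at most \(1\). Near \(x\), its fibre over \((\Phi_0,\lambda_0)\) lies in \(Z_{\Phi_0,\lambda_0} \cap \cW\). The Zariski closure \(I\) of the arc \(x_t\) therefore satisfies
\[
\dim I \leq 1 + \dim_x(Z_{\Phi_0,\lambda_0} \cap \cW).
\]
Apply Theorem \ref{thm_gao}(1) to a component of \(I \cap u^{-1}(Y')\) containing the arc. This gives \(\partial(Y') \leq \dim I - 1\). Projecting to \(\HH_g\), we find
\begin{align*}
\dim\cW_0 + \dim B - \dim Y'' = \partial(Y'') &\leq \dim_x(Z_{\Phi_0,\lambda_0} \cap \cW)\\
&\leq \dim_\tau(\HH_\psi \cap \cW_0) + \dim(B \cap \ker\psi).
\end{align*}
Thus \(e + \dim\psi(B) \leq \dim Y''\). Let \(m_0\) be the dimension of the image of \(Y''\) in \(\overline{\cT}\), and let \(m_1 = \dim Y'' - m_0\). This proves \eqref{eq_main}, and clearly \(m_0 \leq 3g-3\).

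The set \(\widetilde Y\) projects into an irreducible analytic subset of \(\cW_0\) of dimension \(m_0\) lying over \(\overline{\cT}\). By rigidity, \(\tau\) is isolated in the intersection of this subset with \(\HH_\psi\). Since \(\cW_0\) is smooth, we get \(m_0 \leq e\). Finally, the fibre of \(\widetilde Y\) over \(\tau\) has dimension at least \(m_1\) at \(x\), and it lies in \(z + \Lie B\). This proves \eqref{eq_m}.
\end{proof}

\subsection{Heights in a Packet}

A {\em packet} of \(f : X \to A\) is a set of the form \(f^{-1}(a + A_{\mathrm{tors}})\). We now verify condition (ii) for differences of points in a large packet. The proof combines Mumford's gap inequality with a uniform version of the height comparison of Manin and Dem'janenko. Let \(|\cdot|^2\) be the N\'eron--Tate height on \(J\) for twice the principal polarization.

\begin{lem}\label{lem_packet}
Let \(f : X \to A\) be a generating map over \(\Qbar\), with \(n = \dim A \geq 2\). If \(p_1, \ldots, p_g\) are distinct algebraic points of one packet, then \(|p_i - p_j|^2 \ll h(X)\), with a constant depending only on \(g\).
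\end{lem}

\begin{proof}
Write \(h = h(X)\). We use Zhang's admissible pairing \cite{Zh}; see also \cite[Appendix A]{Yu}. Let \(\xi = \omega_a/(2g-2)\), which is nef, and let \(\iota(p) = p - K_X/(2g-2)\) in \(J(\Qbar) \otimes \RR\). Let \(g_v\) be the admissible Green function at \(v\), with the sign for which it is \(+\infty\) on the diagonal. We have
\begin{equation}\label{eq_green}
0 \leq \xi^2 \ll h, \qquad \textstyle\sum_v \inf g_v \geq -O(h).
\end{equation}
Indeed, at a finite place \(-g_v\) is at most the length \(\delta_v\) of the reduction graph. At an infinite place, Faltings' invariant \(\delta_v\) is bounded below and \(-g_v \leq O(1 + |\delta_v|)\), by \cite{Wi}. The Noether formula \cite{Fa84} then bounds both \(\sum_v |\delta_v|\) and \(\omega_a^2\) by \(O(h)\).

Adjunction and the identity \((p-\xi)\cdot(q-\xi) = -\langle \iota p, \iota q\rangle\) give
\[
2g\,(\xi \cdot p) = |\iota p|^2 + \xi^2.
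\]
For \(p \neq q\) we have \(p \cdot q \geq -O(h)\) by \eqref{eq_green}. This yields Mumford's inequality
\begin{equation}\label{eq_mumford}
\langle \iota p, \iota q\rangle \leq \tfrac{1}{2g}\big(|\iota p|^2 + |\iota q|^2\big) + O(h).
\end{equation}

Let \(\alpha \in \operatorname{End}(J) \otimes \QQ\) be the orthogonal projector onto the complement of \(\ker\varphi\). The form \(|\alpha(\cdot)|^2\) is the canonical height of a nef symmetric \(\QQ\)-line bundle on \(J\). Pulling back by \(\iota\), we obtain a nef adelic \(\QQ\)-line bundle \(L_\alpha\) on \(X\), of degree \(2n\) and with height function \(|\alpha\iota p|^2\). Define \(L_{1-\alpha}\) in the same way. Then \(L_\alpha + L_{1-\alpha}\) equals \(2g\xi\) minus the constant \(\xi^2\). In particular
\[
0 \leq L_\alpha \cdot \xi \leq (2g-1)\xi^2 \ll h.
\]

Next, we have \(L_\alpha \cdot p = |\alpha\iota p|^2 + I_\alpha\), where
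\[
I_\alpha = \sum_v \int g_v(p,\cdot)\,c_1(L_\alpha)_v.
\]
Both \(I_\alpha\) and \(I_{1-\alpha}\) are at least \(-O(h)\) by \eqref{eq_green}. Their sum is zero by the normalization of \(g_v\). Hence \(|I_\alpha| \ll h\).

The classes \(L_\alpha - 2n\xi\) and \(p - \xi\) have degree zero, and
\[
-(L_\alpha - 2n\xi)^2 \leq 4n\,L_\alpha \cdot \xi \ll h, \qquad -(p-\xi)^2 = |\iota p|^2.
\]
The intersection form is negative semidefinite in degree zero \cite{YZ}, so their product is \(O(\sqrt h\,|\iota p|)\). Expanding it, we find \(|\alpha\iota p|^2 = \frac{n}{g}|\iota p|^2 + O(h + \sqrt h\,|\iota p|)\), and hence
\[
|\alpha\iota p| = \sqrt{n/g}\;|\iota p| + O(\sqrt h).
\]

Now the vectors \(\alpha\iota p_i\) all coincide. Write \(\sqrt{n/g}\,\rho\) for their length, so that \(|\iota p_i| = \rho + O(\sqrt h)\). By \eqref{eq_mumford},
\[
ng\rho^2 = \Big|\alpha\sum_i \iota p_i\Big|^2 \leq \Big|\sum_i \iota p_i\Big|^2 \leq (2g-1)\rho^2 + O(h + \rho\sqrt h).
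\]
As \(n \geq 2\), we conclude that \(\rho^2 \ll h\).
\end{proof}

The main theorems now follow.

\begin{proof}[Proof of Theorem \ref{thm_packet}]
The abelian subvarieties of \(A\) fall into finitely many isogeny classes, and isogenies do not change packets. It therefore suffices to bound the packets of rigid surjections \(\varphi : J \to A\), with \(A\) as in Section 3.1 and \(n = \dim A \geq 2\). If \(n = 2\), rigidity and \eqref{eq_codim} give \(3g-3 \leq 2g-1\). Then \(g = 2\) and \(\varphi\) is an isogeny. In this case we use K\"uhne's theorem that the torsion packets of a curve in its Jacobian are bounded in terms of the genus \cite{Ku}.

Assume that \(n \geq 3\), and suppose that there are finite subsets \(F_j \subset X_j\) of packets with \(\#F_j \to \infty\). By Remark \ref{rmk_rigid} and specialization, we may take the \(F_j\) to consist of algebraic points. After passing to a subsequence, there is an irreducible \(S \subset \cM\) in which every infinite subsequence of the \(X_j\) is dense. The union of the \(F_j \times F_j\) is then dense in \(\cX \times_S \cX\), because a curve of bounded bidegree cannot contain arbitrarily large grids.

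Let \(Y \subset \UA_g\) be the closure of the image of \(\cX \times_S \cX\) under \((p,q) \mapsto p - q\). Its nonempty fibres over \(\cT\) are the surfaces \(X - X\). For \(p, q \in F_j\), the point \(P = p-q\) is killed by a multiple of \(\varphi\). Since \(\hat h(\chi(P)) \ll |P|^2\deg\chi\), Lemma \ref{lem_packet} gives (ii) for a suitable \(c_0\). Thus Proposition \ref{prop_key} applies to \(Y\). As \(X - X\) generates \(J\), we have \(V \subset Q\). So, on a dense set of points of \(Y\),
\begin{equation}\label{eq_final}
\dim_P\big((X-X) \cap (P+B)\big) \geq \max\{1,\, \dim\psi(B)\}.
\end{equation}

If \(B = J\), the left side is \(2\) and the right side is at least \(3\). If \(B\) has codimension \(1\), the left side is at most \(1\) and the right side is at least \(2\). Hence \(B\) has codimension at least \(2\). The image of \(X\) in \(J/B\) is then not a translate of an elliptic curve, so \(X - X \to J/B\) is generically finite. For given \(X\) and \(B\), the inequality \eqref{eq_final} therefore confines \(P\) to a subset of dimension at most \(1\).

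Finally, the degree of \(B\) is bounded, because the subspaces \(N \cap V\) form finitely many \(\Sp_{2g}(\ZZ)\)-orbits. The pairs \((X,B)\) are thus parametrized by a scheme that is quasi-finite and of finite type over \(S\). The points satisfying \eqref{eq_final} lie in a constructible set of dimension at most \(\dim S + 1\). Since \(\dim Y = \dim S + 2\), this is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_mult}]
Theorem \ref{thm_packet} bounds the number \(b\) of branches through a point. A general invariant form pulls back to a form with \(2g-2\) zeros, so the multiplicity is at most \(b + 2g-2\). The local \(\delta\)-invariant is at most \((14g^2 - 35g + 22)\,b^2\) by \cite[Proposition 2.6]{DZ}.
\end{proof}

\section{The case of threefolds}

We turn to Theorem \ref{thm_three}, and assume that \(g \geq 3\). Let \(O \subset \UA_g\) be the zero section over \(\overline{\cT}\). Its defect is \(\binom{g+1}{2} - (3g-3) = \dim\HH_{g-3}\).

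\begin{lem}\label{lem_generic}
For \(X\) outside a proper closed subset of \(M_g\), every surjection from \(J(X)\) onto an abelian variety of dimension \(n \geq 3\) is rigid.
\end{lem}

\begin{proof}
The image of \(\{0\} \times \HH_\varphi\) is weakly special. If \(\varphi\) is not rigid, then \((J,0)\) lies on a subvariety of \(O\) of positive dimension and of defect at most \(\dim\HH_{g-n} - 1 < \partial(O)\). Enlarge it to a weakly optimal subvariety without increasing the defect, and let \((Q,N)\) be its pair.

If the image of \(Q\) contained \(\Sp_{2g}\), then its nontrivial normal subgroup \(N_0\) would be \(\Sp_{2g}\), and the defect would be at least \(\partial(O)\). So \(J\) lies on one of finitely many proper special subvarieties of \(\mathcal{A}_g\). None of these contains \(\cT\).
\end{proof}

\begin{lem}\label{lem_four}
Let \(A\) be an abelian variety over \(\Qbar\) of dimension at least \(4\). The curves whose Jacobian surjects onto \(A\) are not Zariski dense in \(M_g\).
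\end{lem}

\begin{proof}
Otherwise, Lemma \ref{lem_generic} lets us apply Proposition \ref{prop_key} to \(Y = O\). We have \(m_1 = 0\), so \(e \geq m_0 > 0\). Thus \(N_0\) is nontrivial and \(\cW_0 = \HH_g\). Since \(4 \leq \dim A' \leq g\), formulas \eqref{eq_codim} and \eqref{eq_main} give \(4g - 6 \leq e \leq 3g-3\). This is impossible for \(g \geq 4\).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_three}(1)]
Composing with an isogeny, we may assume that \(A\) is as in Section 3.1. Remove from \(M_g\) the closed set of Lemma \ref{lem_generic}, and the closed sets that Lemma \ref{lem_four} gives for the varieties \(A \times A_i\).

Let \(X\) be one of the remaining curves, and suppose that a generating map \(f : X \to A\) identifies two points \(p \neq q\). Then \(\varphi\) is rigid, and we may take \(p\) and \(q\) to be algebraic. For every \(\chi : J \to A_i\), the map \((\varphi,\chi)\) fails to be surjective. So \(\chi\) kills the identity component of \(\ker\varphi\), and \(\chi(p-q)\) is torsion. Therefore \((J,p-q) \in \Sigma\), with \(c_0 = 0\).

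Suppose that these curves are dense. Then some component \(Y\) of the closure of the points \((J,p-q)\) dominates \(\overline{\cT}\), and we apply Proposition \ref{prop_key} to it. The image of \(Q\) contains \(\Sp_{2g}\), so each of \(Q \cap V\) and \(N \cap V\) is either \(0\) or \(V\).

If \(Q \cap V = 0\), then a general curve has points \(p \neq q\) with \(p-q\) torsion. It is then a cover of the line which is totally ramified over two points and has at most \(2g\) other branch points. Such covers depend on at most \(2g-1 < 3g-3\) moduli. Hence \(V \subset Q\), and \(B\) is \(0\) or \(J\). Both cases contradict Corollary \ref{cor_key}, since the fibres of \(Y\) over \(\cT\) have dimension at most \(2\).
\end{proof}

It remains to produce immersions. For this we use the density argument of Colombo and Pirola \cite{CP}.

\begin{lem}\label{lem_dense}
Let \(A\) be a polarized complex abelian threefold. The curves admitting a rigid generating immersion into \(A\) are dense in \(M_g(\CC)\). These immersions can be chosen to deform with every small polarized deformation of \(A\).
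\end{lem}

\begin{proof}
Let \(X_0\) be non-hyperelliptic, and let \(D\) be a sum of \(g-2\) general points. The pencil \(H^0(K-D)\) has base locus exactly \(D\). By the base-point-free pencil trick, its product with \(H^0(K)\) has dimension \(2g-1\), and so equals \(H^0(2K-D)\). Adjoin a form that vanishes nowhere on \(D\). As \(D\) imposes independent conditions on \(H^0(K)\), we obtain a base-point-free subspace \(F \subset H^0(K)\) of dimension \(3\) with
\[
F \cdot H^0(K) = H^0(2K).
\]

Let \(\mathcal{R}\) be the set of real \(6 \times 2g\) matrices carrying the bivector dual to the intersection form to the bivector dual to the polarization of \(A\). By Witt's theorem, \(\mathcal{R}\) is homogeneous under \(\Sp_{2g}(\RR)\). It has a rational point, so its rational points are dense. The projection \(H^0(K)^* \to F^*\), followed by an isometry \(F^* \cong \Lie A\), defines an element \(\Phi_0 \in \mathcal{R}\).

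The manifold \(\HH_{\Phi_0}\) has codimension \(3g-3\), and its tangent vectors are the symmetric tensors annihilating \(F\). Since \(F \cdot H^0(K) = H^0(2K)\), the period map of the Kuranishi family of \(X_0\) is transverse to it. For \(\Phi \in \mathcal{R}\) near \(\Phi_0\), the manifold \(\HH_\Phi\) is a translate of \(\HH_{\Phi_0}\) by an element of \(\Sp_{2g}(\RR)\) near the identity. It therefore meets the Kuranishi family transversally, at a curve \(X\) near \(X_0\).

If \(\Phi\) is rational, a multiple of it defines a rigid generating map \(X \to A\). The forms pulled back from \(A\) span a space near \(F\), so this map is an immersion. Finally, a small polarized deformation of \(A\) amounts to multiplying \(\Phi\) by an element of \(\Sp_6(\RR)\) near the identity. This preserves \(\mathcal{R}\), so the intersection persists.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_three}(2)]
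If \(A\) is defined over \(\Qbar\), part (1) and Lemma \ref{lem_dense} give an embedding. It deforms to an embedding into every nearby polarized threefold.

In general, polarize \(A\), and let \(S\) be the smallest subvariety over \(\Qbar\) containing its moduli point. Choose \(A_0 \in S(\Qbar)\). Every neighbourhood of \(A_0\) in \(S(\CC)\) contains a point that is generic over \(\Qbar\), and such a point is conjugate to \(A\) under an automorphism of \(\CC\). Hence a conjugate of \(A\) contains a smooth generating curve of genus \(g\), and so does \(A\).
\end{proof}

\section{Conclusion and further work}

On a fixed abelian variety over \(\Qbar\), the singularities of a rigid curve at any one point are controlled by its genus, whatever its degree.

Two problems remain. The first is to treat curves that move. Proposition \ref{prop_height} is false for them, since the height is unbounded in a family of fixed degree. A substitute would have to make use of the multiple point itself.

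The second is to decide whether \(c(A,g)\) can be taken independent of \(A\), as the constants of \cite{DZ} and \cite{Ku} are. Our counting argument needs the height of the curve to be small compared with a power of its degree, and this fails when the height of \(A\) is allowed to grow.

\end{document}
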